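# Integration of Poisson Quotients by Broken Hamiltonian Trajectories

Claude

*Autonomous unpublished manuscript*

## Synopsis

Stefanini's thesis [18] culminates in the following theorem. The quotient of a Poisson manifold by a free and proper Poisson groupoid action has a symplectic groupoid exactly when the conormal algebroid of the orbits is integrable.

We prove this theorem with flows of vector fields and the constant rank theorem. The symplectic groupoid is built from broken Hamiltonian trajectories in the quotient, and its symplectic form is $\sum_i df_i\wedge du_i$. We use none of Lie's theorems for algebroids and no integration theorem for bialgebroids or 2-forms. The action is never lifted to a groupoid.

We also show, by an example, that the general theorem of the thesis on the integration of $\mathcal{LA}$-groupoids is false as stated there.

## Notations and conventions

- Signs are those of [18]. We put $X^f=\{f,\cdot\}$, and $\iota_{X^f}\omega=df$ on a symplectic manifold. The Koszul algebroid $T^*Q$ of a Poisson manifold has anchor $df\mapsto X^f$ and bracket $[df,dh]=d\{f,h\}$.
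- A product $gh$ is defined when $s(g)=t(h)$. Lie algebroids of Lie groupoids are defined by right invariant vector fields.
- A *symplectic groupoid for $Q$* is a Lie groupoid over $Q$ with a symplectic form, such that the graph of the multiplication is Lagrangian and $t$ is anti-Poisson (equivalently, $s$ is Poisson). The map $df\mapsto -X^{t^*f}$ then identifies $T^*Q$ with its Lie algebroid [6]. This is the only fact on symplectic groupoids that we quote.
- Bases of groupoids and algebroids are Hausdorff and second countable. Other manifolds need not be Hausdorff. Source fibres always are, because the diagonal of $s^{-1}(x)$ is defined by the closed conditions $t(g)=t(h)$ and $g^{-1}h=1_x$. Hence right invariant vector fields have unique integral curves.

## Introduction

Many Poisson manifolds arise as quotients, and not every Poisson manifold has a symplectic groupoid. One is led to ask:

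*When does a Poisson quotient have a symplectic groupoid?*

For group actions, answers were given by Mikami–Weinstein [13], Fernandes–Ortega–Ratiu [10], Stefanini [17] and Fernandes–Iglesias Ponte [9]. For groupoid actions, the answer is Theorem 3.4.4 of [18], together with its corollary. In the statement, $\hat\jmath:T^*P\to A^*$ is the transpose of the infinitesimal action of the Lie algebroid $A$ of $\mathcal G$.

**Theorem (2.3).** *Consider a free and proper Poisson action of a Poisson groupoid $\mathcal G\rightrightarrows M$ on $j:P\to M$. Then $P/\mathcal G$ has a symplectic groupoid if and only if the Lie algebroid $\ker\hat\jmath$ is integrable.*

**Corollary (2.4).** *If $T^*P$ is integrable, then $P/\mathcal G$ has a symplectic groupoid.*

The proof in [18] goes through the cotangent lift of the action, reduction of $\mathcal{LA}$-groupoids, the Weinstein groupoid and reduction of double Lie groupoids.

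The simplest earlier proof we know is due to Álvarez [2]; see also [1]. It covers quasi-Poisson manifolds as well, assuming that $j$ is a surjective submersion. It lifts the action to the source 1-connected groupoid of $\ker\hat\jmath$ and takes the quotient. This relies on four results from Moerdijk–Mrčun [14]:

- the existence of source 1-connected integrations;
- the lifting of actions, which rests on Lie's second theorem;
- the existence of quotient groupoids;
- for the converse and the corollary, the integrability of subalgebroids.

Both proofs then obtain the symplectic form from a further integration theorem, either that of Mackenzie–Xu [12] or its analogue for closed 2-forms. This is a substantial part of the problem. For trivial $\mathcal G$, Theorem 2.3 already says that $P$ has a symplectic groupoid whenever $T^*P$ is integrable.

Once these five results are granted, the deduction is short. Our simplification is to replace all five by one local construction, which produces the groupoid and its form together (Section 1). Both implications and the corollary follow from it in a few lines (Section 2). The construction rests on one observation. Varying the times along a broken trajectory moves all points of a fibre by *the same covector*. For a locally free action, a variation that fixes one point therefore fixes them all.

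Several ingredients are borrowed.

- As a statement, Proposition 1.2 is essentially the criterion of Crainic–Fernandes [7, Theorem 8 and Corollary 7]. They prove it with path spaces, and Álvarez [3] proves its algebroid form with monodromy groupoids and double groupoids. We use neither result and claim only the proof.
- Our 2-form is, up to sign, the restriction to broken Hamiltonian trajectories of the Cattaneo–Felder form on cotangent paths [5].
- Identifying points by germs of maps, rather than by homotopies, is the device behind the holonomy groupoids of Pradines [15], Debord [8] and Androulidakis–Skandalis [4].
- Lemma 2.2 is the usual completeness argument for invariant vector fields; see [11].

The other result that could be called the main theorem of [18] is the integration criterion for $\mathcal{LA}$-groupoids in its Chapter 2. That one cannot be proved at its stated strength. Section 3, which is independent of the rest, gives a counterexample.

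## 1. Integrability from complete actions

> We construct a symplectic groupoid for any Poisson manifold whose Koszul algebroid acts completely and locally freely on a surjective submersion.

Let $Q$ be a Poisson manifold. For $f\in C_c^\infty(Q)$, let $\varphi_f^u$ be the flow of $X^f$.

**Definition 1.1.** A *complete locally free action* of $T^*Q$ on a surjective submersion $\mu:E\to Q$ is an injective bundle map $\mu^*T^*Q\to TE$, written $df\mapsto Y^f$, such that

1. $Y^f$ is $\mu$-related to $X^f$, and $[Y^f,Y^h]=Y^{\{f,h\}}$;
2. $Y^f$ has a global flow $\psi_f^u$ whenever $f$ has compact support.

**Proposition 1.2.** *Given such an action, $Q$ has a symplectic groupoid $\Sigma$. Moreover, $\Sigma$ acts on $E$ by compositions of the flows $\psi^u_f$, and the induced infinitesimal action is the given one.*

A *word* $a$ consists of a point $x_0\in Q$ and a sequence of *steps* $(f_1,u_1),\dots,(f_n,u_n)$, with $f_i\in C_c^\infty(Q)$ and $u_i\in\mathbb R$. It describes the broken trajectory through the points $x_i=\varphi_{f_i}^{u_i}(x_{i-1})$.

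The words with given $f_1,\dots,f_n$ form a copy of $\mathbb R^n\times Q$. Let $W$ be the disjoint union of these manifolds. It carries two submersions, $s(a)=x_0$ and $t(a)=x_n$. Writing $E_x=\mu^{-1}(x)$, we define
$$
\psi_a=\psi_{f_n}^{u_n}\circ\dots\circ\psi_{f_1}^{u_1}:E_{s(a)}\to E_{t(a)},
\qquad
\omega=\sum_{i=1}^n d\big(f_i(x_i)\big)\wedge du_i . \tag{1.1}
$$
Thus $\omega$ is a closed 2-form on $W$.

When $s(a)=t(b)$, let $ab$ be the word $b$ followed by $a$. Then $\psi_{ab}=\psi_a\psi_b$. Concatenation is a local diffeomorphism $W\times_QW\to W$, and it pulls $\omega$ back to $\mathrm{pr}_1^*\omega+\mathrm{pr}_2^*\omega$.

Let $\bar a$ be the word that starts at $x_n$ and has steps $(f_n,-u_n),\dots,(f_1,-u_1)$. Since $f_i(x_i)=f_i(x_{i-1})$, the reversal $a\mapsto\bar a$ pulls $\omega$ back to $-\omega$.

We prove Proposition 1.2 in three steps.

### Step 1. Varying the times

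**Lemma 1.3.** *Fix a word $a$ and a vector $v\in\ker d_as=\mathbb R^n$, and put*
$$
F=\sum_i v_i\; f_i\circ\varphi_{f_{i+1}}^{-u_{i+1}}\circ\dots\circ\varphi_{f_n}^{-u_n}\in C^\infty_c(Q).
$$
*Then*
$$
\partial_v(\psi_a\xi)=Y^F(\psi_a\xi)\quad\text{for all }\xi\in E_{s(a)}, \tag{1.2}
$$
$$
\iota_v\omega=-d_a(F\circ t). \tag{1.3}
$$

*Proof.* For $f,F\in C_c^\infty(Q)$ put $F_u=F\circ\varphi_f^{-u}$, so that $\partial_uF_u=-\{f,F_u\}$. The $u$-derivative of $(\psi_f^u)^*Y^{F_u}$ is
$$
(\psi_f^u)^*\big([Y^f,Y^{F_u}]-Y^{\{f,F_u\}}\big)=0 .
$$
Hence $(\psi_f^u)_*Y^F=Y^{F_u}$, and (1.2) follows by the chain rule. Projecting to $Q$ gives $dt(v)=X^F$.

We prove (1.3) by induction on $n$, the case $n=0$ being trivial. Append a step $(f,u)$ and compute at $u=u_0$. The new target and form are
$$
t'=\varphi_f^u\circ t,\qquad \omega'=\omega+d(f\circ t)\wedge du .
$$
For $v=\partial_u$, the function in the statement is $f$, and (1.3) holds because $f\circ t'=f\circ t$.

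If $v$ varies only the old times, its function $F$ is replaced by $F_{u_0}$. We have $F_{u_0}\circ t'=F\circ\varphi_f^{u-u_0}\circ t$. Therefore
$$
\iota_v\omega'=-d(F\circ t)+\{F,f\}(t(a))\,du=-d(F_{u_0}\circ t').\qquad\square
$$

Define $\theta_a:\ker d_as\to T^*_{t(a)}Q$ by $\theta_a(v)=d_{t(a)}F$, and call $a$ *regular* if $\theta_a$ is onto. This means that the covectors $d_{x_i}f_i$ span the cotangent space when the flows carry them to $x_n$, or equivalently to any other $x_k$.

So the regular words form an open set $W^\circ$, stable under reversal and under concatenation with arbitrary words. Every point of $Q$ is the source of a regular word: take the $f_i$ to be coordinates near that point, and all $u_i=0$.

**Corollary 1.4.** *At a regular word, $\ker\omega=\ker\theta_a$. This space has codimension $2\dim Q$ in $T_aW$.*

*Proof.* Equation (1.3) reads $\iota_v\omega=-t^*\theta_a(v)$. Since $\theta_a$ is onto, $\ker\omega\subset\ker dt$. By reversal, $\ker\omega\subset\ker ds$. For $v\in\ker ds$, the form $\iota_v\omega$ vanishes exactly when $\theta_a(v)$ does, because $t$ is a submersion. Finally, $\dim\ker\theta_a=n-\dim Q$. $\square$

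### Step 2. The symplectic manifold

A *rewriting* is a smooth map $h$ from an open subset of $W^\circ$ to $W^\circ$ such that
$$
\psi_{h(c)}=\psi_c\ \text{ for all }c,\qquad h^*\omega=\omega .
$$
In particular, $h$ preserves $s$ and $t$. Write $a\sim b$ if some rewriting sends $a$ to $b$. This relation is reflexive and transitive.

**Lemma 1.5.** *The relation $\sim$ is symmetric, and $\Sigma=W^\circ/\!\sim$ is a symplectic manifold of dimension $2\dim Q$. The projection $W^\circ\to\Sigma$ is a submersion which pulls the symplectic form back to $\omega$.*

*Proof.* Let $a$ be regular, and let $\sigma$ be a section of $\mu$ near $s(a)$. For $c$ near $a$, put
$$
e(c)=\big(s(c),\ \psi_c(\sigma(s(c)))\big)\in Q\times E .
$$
By (1.2) and local freeness, $\ker de=\ker\theta$. So $e$ has constant rank $2\dim Q$. On some neighbourhood $V$ of $a$, it is a submersion with connected fibres onto a submanifold $S$. We call $e:V\to S$ a *chart*.

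The form $\omega$ is closed and has kernel $\ker de$, so it descends to a symplectic form on $S$. Equation (1.2) holds for every $\xi$, so the whole map $\psi_c$ is constant along the fibres of $e$. Thus $\psi$ also descends to $S$. It separates the points of $S$, since $\psi_c$ determines $e(c)$.

Now take charts $e:V\to S$ and $e':V'\to S'$, and points $c\in V$ and $c'\in V'$. We claim:

> $c\sim c'$ if and only if some local symplectomorphism $k$ from $S$ to $S'$ preserves $\psi$ and sends $e(c)$ to $e'(c')$.

Let $\lambda$ and $\lambda'$ be local sections of $e$ and $e'$ through $c$ and $c'$. Given $k$, the map $\lambda'\circ k\circ e$ is a rewriting. Given a rewriting $h$, the map $k=e'\circ h\circ\lambda$ preserves $\psi$ and the symplectic forms. It is a local diffeomorphism because $\dim S=\dim S'$. This proves the claim.

The claim shows that $\sim$ is symmetric. Taking $k=\mathrm{id}$ shows that $V\to\Sigma$ factors through $S$. The resulting map $S\to\Sigma$ is injective, because $\psi$ separates the points of $S$. By the claim again, these injections have open overlaps, and their transition maps are locally the symplectomorphisms $k$. They form the required atlas. $\square$

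### Step 3. The groupoid

*End of proof of Proposition 1.2.* The maps $s$ and $t$ descend to submersions on $\Sigma$. If $h_1$ and $h_2$ are rewritings, then so is, locally, $ab\mapsto h_1(a)h_2(b)$. Hence
$$[a][b]=[ab]$$
is a well defined associative product. The map $W^\circ\times_QW^\circ\to\Sigma\times_Q\Sigma$ is a surjective submersion. So the product is smooth and pulls $\omega$ back to $\mathrm{pr}_1^*\omega+\mathrm{pr}_2^*\omega$. Its graph is isotropic of dimension $3\dim Q$, hence Lagrangian.

Take a fixed sequence of steps whose flows compose to the identity of $E$. Attaching it to either end of a regular word is a rewriting, since constant times contribute nothing to (1.1). This applies to the steps of $\bar aa$ and of $a\bar a$. For regular $a$, the classes $[\bar aa]$ and $[a\bar a]$ are therefore two-sided units, and
$$
1_{s(a)}=[\bar aa],\qquad [a]^{-1}=[\bar a].
$$
These formulas show that the unit map and the inversion are smooth. So $\Sigma$ is a Lie groupoid, and $[a]\,\xi=\psi_a\xi$ is a smooth action on $E$.

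Finally, append a step $(f,u)$ to a regular word $a$. As $u$ varies, this gives a curve in $\Sigma$, which passes through $[a]$ at $u=0$ by the previous paragraph. By (1.3), its velocity there is $-X^{t^*f}$. The map $t$ sends this velocity to $X^f$, so $t$ is anti-Poisson. The action sends it to $Y^f$. $\square$

**Remark 1.6.** Shrinking the times of $a$ to zero in $[a]=[a\,\bar cc]$, where $c$ is regular, joins $[a]$ to a unit. So $\Sigma$ is source connected. It is therefore generated by any neighbourhood of the units, and hence second countable. It need not be source 1-connected.

## 2. Integrability of Poisson quotients

> We deduce the main theorem by applying Proposition 1.2 once in each direction. The only thing to check is that certain vector fields are complete.

Let a Poisson groupoid $\mathcal G\rightrightarrows M$ act freely and properly on $j:P\to M$. Then $Q=P/\mathcal G$ is a Hausdorff manifold, and the projection $q:P\to Q$ is a surjective submersion. Suppose that the action is Poisson, meaning that its graph is coisotropic in $\mathcal G\times P\times\overline P$.

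**Lemma 2.1.** *Let $f\in C^\infty(Q)$, and let $\gamma$ be an integral curve of $X^{q^*f}$. Then $j\circ\gamma$ is constant, and $g\gamma$ is again an integral curve for every $g$ with $s(g)=j\circ\gamma$.*

*Proof.* The function $(g,p,p')\mapsto f(q(p))-f(q(p'))$ vanishes on the graph of the action. By coisotropy, its Hamiltonian vector field $(0,X^{q^*f},X^{q^*f})$ is tangent to the graph. This says that $dj(X^{q^*f})=0$, and that the differential of the action sends $(0_g,X^{q^*f}_p)$ to $X^{q^*f}_{gp}$. $\square$

It follows that $\{q^*f,q^*h\}$ is invariant. This defines the quotient Poisson structure by $q^*\{f,h\}=\{q^*f,q^*h\}$.

The bundle $K=\ker\hat\jmath$ is the annihilator of the tangent spaces to the orbits. Thus $K\cong q^*T^*Q$ is spanned by the forms $q^*df$. It is a Lie subalgebroid of $T^*P$, with anchor and bracket
$$
\rho(q^*df)=X^{q^*f},\qquad [q^*df,q^*dh]=q^*d\{f,h\}. \tag{2.1}
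$$

**Lemma 2.2.** *Let $Y$ be a vector field with unique integral curves, related by a smooth surjection to a complete vector field on a Hausdorff manifold. Suppose that maximal integral curves of $Y$ starting in the same fibre have the same domain. Then $Y$ is complete.*

*Proof.* Suppose that a maximal integral curve $\gamma$ ends at a finite time $T>0$. Let $c$ be the complete curve below it. Choose an integral curve $\gamma'$, defined near $T$, with $\gamma'(T)$ over $c(T)$. Shortly before time $T$, the curves $\gamma$ and $\gamma'$ lie in the same fibre. So $\gamma$ continues past $T$, as $\gamma'$ does, which is a contradiction. Negative times are treated in the same way. $\square$

We use two cases of this lemma.

(a) By Lemma 2.1, $X^{q^*f}$ is complete for every $f\in C^\infty_c(Q)$.

(b) A right invariant vector field on a Lie groupoid is complete if its anchor is. Here the surjection is $t$, and integral curves are moved by right translations.

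**Theorem 2.3.** *The Poisson manifold $P/\mathcal G$ has a symplectic groupoid if and only if $K=\ker\hat\jmath$ is integrable.*

*Proof.* Let $\mathcal K\rightrightarrows P$ be any Lie groupoid whose Lie algebroid contains $K$ as a subalgebroid. Take
$$E=\mathcal K,\qquad \mu=q\circ t,$$
and let $Y^f$ be the right invariant vector field of $q^*df$. The vector $Y^f(k)$ depends linearly and injectively on $d_{\mu(k)}f$. Condition 1 of Definition 1.1 follows from (2.1), and condition 2 from (a) and (b). By Proposition 1.2, $Q$ has a symplectic groupoid.

Conversely, let $\Lambda$ be a symplectic groupoid for $Q$. Take
$$
E=\{(\lambda,p)\in\Lambda\times P: t(\lambda)=q(p)\},\qquad Y^f=(-X^{t^*f},X^{q^*f}).
$$
This is an action of $T^*Q$. It is locally free because its first component is, and complete by (a) and (b). Proposition 1.2 gives a symplectic groupoid $\Sigma$ acting on $E$ by compositions of flows of the $Y^f$.

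These flows act on the two factors separately, so $\Sigma$ acts on $P$, with $df$ acting as $X^{q^*f}$. The Lie algebroid of the action groupoid $\Sigma\ltimes P$ is then $q^*T^*Q$ with the structure (2.1). This is $K$. $\square$

**Corollary 2.4.** *If $T^*P$ is integrable, then $P/\mathcal G$ has a symplectic groupoid.*

*Proof.* In the first half of the last proof, let $\mathcal K$ integrate $T^*P$. $\square$

**Remark 2.5.** No connectivity assumption on $\mathcal G$ or $\mathcal K$ is needed, and $j$ need not be a submersion. It is pointed out in [18, §3.4] that the proof given there does not exhibit the symplectic form. Here the form is (1.1).

## 3. On the integrability of $\mathcal{LA}$-groupoids

> We give a tangent $\mathcal{LA}$-groupoid which satisfies the hypotheses of the integration theorem in [18, §2.3] but not its conclusion.

That theorem concerns an $\mathcal{LA}$-groupoid $\Omega\rightrightarrows A$ whose Lie algebroids have source 1-connected integrations $\Gamma$ and $\mathcal A$. Its hypothesis is that the source and target of $\Omega$ are *strongly transversal*. This amounts to the source 1-connectedness of $\Gamma\times_{\mathcal A}\Gamma$. Its conclusion is that $\Gamma$ is a double Lie groupoid integrating $\Omega$.

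Consider $\Omega=T\mathcal H$, where $\mathcal H\rightrightarrows M$ is a Lie groupoid with $\mathcal H$ connected and $M$ 1-connected. Then $\Gamma$ is the fundamental groupoid of the manifold $\mathcal H$, and $\mathcal A=M\times M$. Let $p:\widetilde{\mathcal H}\to\mathcal H$ be the universal covering of that manifold.

- The hypothesis says that $\widetilde{\mathcal H}\times_M\widetilde{\mathcal H}$ is 1-connected.
- The conclusion makes $\widetilde{\mathcal H}$ a Lie groupoid over $M$, and $p$ a morphism. Indeed, $\widetilde{\mathcal H}$ is the fibre of the vertical source over a unit of $\mathcal H$, and $p$ is the vertical target.

**Proposition 3.1.** *There is a Hausdorff Lie groupoid $\mathcal H\rightrightarrows M$ such that the source and target of $T\mathcal H$ are strongly transversal, but no vertically source 1-connected double Lie groupoid integrates $T\mathcal H$.*

*Proof. Step 1: the groupoid.* Let $v_0,\dots,v_3\in S^2\subset\mathbb R^3$ be the vertices of a regular tetrahedron. Put $\ell_i(x)=1+\langle x,v_i\rangle$. The only constraint on the values of these four functions is $\sum\ell_i=4$. The half-spaces $U_i=\{\ell_i>0\}$ contain $0$ and cover $\mathbb R^3$. The set $O=\bigcup_i\{\ell_i<0\}$ is the exterior of a tetrahedron.

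Let $\eta:S^3\to S^2$ be the Hopf map, and put
$$
N=\{(x,z)\in O\times S^3:\eta(z)\neq -x/|x|\}.
$$
Choose $z_i\in\eta^{-1}(v_i)$. Choose an open ball $D_i\ni z_i$ such that every point of $\eta(D_i)$ is strictly nearer to $v_i$ than to the other vertices. The balls $D_i$ are then disjoint.

If $x\in O$ and $-x/|x|\in\eta(D_i)$, then $\ell_i(x)$ is the smallest of the four values, and so is negative. Hence $(U_i\cap O)\times D_i\subset N$. Define the open set
$$
M=N\cup\bigcup_i\,(U_i\times D_i)\subset\mathbb R^3\times S^3 .
$$
Write $M^{[k]}$ for the $k$-fold fibred product over $\mathbb R^3$. Let $\mathcal H=M^{[2]}$, a subgroupoid of the pair groupoid. Its space of composable pairs is $M^{[3]}$.

*Step 2: the hypothesis holds.* Let $L=\{(x,z)\in O\times S^3:\eta(z)=x/|x|\}$. This is a principal circle bundle over $O$, homotopy equivalent to $S^3$.

Project $z\in\mathbb C^2$ orthogonally onto the complex line determined by $x/|x|$, and normalize the result. This defines an open disc bundle $r:N\to L$. Hence $N^{[k]}$ is homotopy equivalent to $L^{[k]}\cong L\times(S^1)^{k-1}$. The circle coordinates are given, on consecutive entries, by the morphism
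$$
\delta:N^{[2]}\to S^1,\qquad r(m)=\delta(m,m')\,r(m').
$$

For $I=(i_1,\dots,i_k)$, put $U_I=\bigcap_\nu U_{i_\nu}$ and $D_I=\prod_\nu D_{i_\nu}$. The manifold $M^{[k]}$ is the union of $N^{[k]}$ and the disjoint contractible open sets $U_I\times D_I$. Each of these meets $N^{[k]}$ in $(U_I\cap O)\times D_I$.

If $k\le3$, then $U_I\cap O$ is the nonempty union of the convex sets $U_I\cap\{\ell_l<0\}$ with $l\notin I$. These sets have a common point, so $U_I\cap O$ is contractible. By van Kampen's theorem, $M^{[k]}$ is connected and has the same fundamental group as $N^{[k]}$ for $k\le3$.

Thus $M$ is 1-connected, and $\pi_1(\mathcal H)=\mathbb Z$. Moreover, the inclusion of the connected manifold $M^{[3]}$ in $\mathcal H\times\mathcal H$ is an isomorphism on $\pi_1$. So $\widetilde{\mathcal H}\times_M\widetilde{\mathcal H}$ is the universal cover of $M^{[3]}$, and the hypothesis holds.

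*Step 3: the conclusion fails.* Suppose that $\widetilde{\mathcal H}$ is a Lie groupoid over $M$ and that $p$ is a morphism. For $x\in U_i\cap U_j$, put
$$g_{ij}(x)=((x,z_i),(x,z_j)).$$
Choose lifts $a_i\in\widetilde{\mathcal H}$ of $g_{i0}(0)$. Let $\tilde g_{ij}$ be the continuous lift of $g_{ij}$ with $\tilde g_{ij}(0)=a_ia_j^{-1}$. By associativity, $\tilde g_{ij}\tilde g_{jk}=\tilde g_{ik}$ at $0$. By uniqueness of lifts, this holds on the whole convex set $U_i\cap U_j\cap U_k$.

By Step 2, both $p^{-1}(N^{[2]})$ and its space of composable pairs are 1-connected. So $\delta\circ p$ lifts to a continuous real function $\tilde\delta$, where $S^1=\mathbb R/\mathbb Z$. The integer $\tilde\delta(ab)-\tilde\delta(a)-\tilde\delta(b)$ is constant, and adding it to $\tilde\delta$ makes $\tilde\delta$ a morphism.

The functions $\tilde\delta\circ\tilde g_{ij}$ now form a real cocycle for the cover $\{U_i\cap O\}$ of $O$. This cocycle lifts the transition functions $\delta\circ g_{ij}$ of $L$. By a partition of unity, $L$ is trivial. This is impossible, because $L$ is 1-connected. $\square$

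**Remark 3.2.** The proof in [18] asserts that $\Gamma\times_{\mathcal A}\Gamma\times_{\mathcal A}\Gamma$ is also source 1-connected. In the example it is not even source connected, since $U_I\times D_I$ is a separate component of $M^{[4]}$ for $I=(0,1,2,3)$.

The theorem is correct if one also assumes that this third nerve is source connected, as in the earlier version [16, Theorem 3.4]. The two bracketings of a triple product are then morphisms with the same derivative on a source connected groupoid, so they agree. The applications to complete Poisson groups in [18] verify stronger lifting conditions, and the example does not affect them.

## Bibliography

[1] D. Álvarez. Integrability of quotients in Poisson and Dirac geometry. arXiv:1910.06164.

[2] D. Álvarez. Reduction of symplectic groupoids and quotients of quasi-Poisson manifolds. arXiv:2011.11796.

[3] D. Álvarez. Complete Lie algebroid actions and the integrability of Lie algebroids. arXiv:2011.11823.

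[4] I. Androulidakis and G. Skandalis. The holonomy groupoid of a singular foliation. *J. Reine Angew. Math.* 626 (2009), 1–37.

[5] A. S. Cattaneo and G. Felder. Poisson sigma models and symplectic groupoids. In *Quantization of singular symplectic quotients*, Progr. Math. 198, Birkhäuser, 2001, 61–93.

[6] A. Coste, P. Dazord and A. Weinstein. Groupoïdes symplectiques. *Publ. Dép. Math. Nouvelle Sér. A* 2, Univ. Claude-Bernard, Lyon, 1987, 1–62.

[7] M. Crainic and R. L. Fernandes. Integrability of Poisson brackets. *J. Differential Geom.* 66 (2004), 71–137.

[8] C. Debord. Holonomy groupoids of singular foliations. *J. Differential Geom.* 58 (2001), 467–500.

[9] R. L. Fernandes and D. Iglesias Ponte. Integrability of Poisson–Lie group actions. arXiv:0902.3558.

[10] R. L. Fernandes, J.-P. Ortega and T. S. Ratiu. The momentum map in Poisson geometry. arXiv:0705.0562.

[11] A. Kumpera and D. Spencer. *Lie equations, Vol. I*. Ann. of Math. Studies 73, Princeton University Press, 1972.

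[12] K. C. H. Mackenzie and P. Xu. Integration of Lie bialgebroids. *Topology* 39 (2000), 445–467.

[13] K. Mikami and A. Weinstein. Moments and reduction for symplectic groupoids. *Publ. Res. Inst. Math. Sci.* 24 (1988), 121–140.

[14] I. Moerdijk and J. Mrčun. On integrability of infinitesimal actions. *Amer. J. Math.* 124 (2002), 567–593.

[15] J. Pradines. Théorie de Lie pour les groupoïdes différentiables. Relations entre propriétés locales et globales. *C. R. Acad. Sci. Paris* 263 (1966), A907–A910.

[16] L. Stefanini. On the integration of LA-groupoids and duality for Poisson groupoids. *Travaux mathématiques* 17 (2007). arXiv:math/0701231.

[17] L. Stefanini. Integrability and reduction of Poisson group actions. arXiv:0710.5753.

[18] L. Stefanini. *On morphic actions and integrability of LA-groupoids*. Dissertation, Universität Zürich, 2008. arXiv:0902.2228.
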